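\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of Dinh's theorem on rational maps\\ with the same Julia set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinh proved that two rational maps with the same Julia set $J$ satisfy a functional equation unless $J$ is a circle or an arc, under a hypothesis on critical points and a hypothesis on a tangent cone of $J$. We give a short proof from textbook facts. It needs no Fatou coordinates and no invariant measures, and it quotes neither Levin's theorem on local symmetries nor Fatou's theorem on smooth Julia sets. The tangent cone hypothesis is weakened to $J\ne\PP$, and the equation takes the form $f^a\circ g^k=f^b$.
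\end{abstract}

\section{Introduction}

Throughout, $f$ and $g$ are rational maps of the Riemann sphere $\PP$ of degree at least $2$. We write $f^n$ for the $n$-th iterate, with $f^0=\id$, and $J_f$ for the Julia set. A Julia set is called \emph{smooth} if it is $\PP$, a circle of $\PP$, or an arc of a circle.

\begin{theorem}[{Dinh \cite[Th\'eor\`eme 1]{Dinh}}]\label{A}
Suppose that $J_f=J_g$, that the tangent cone of $J_f$ at one of its points is a finite union of half-lines, and that every critical point of $f$ in $J_f$ is eventually mapped to a repelling cycle. Then either $J_f$ is a circle or an arc of a circle, or
\[
f^{m_1}\circ g\circ\cdots\circ f^{m_k}\circ g=f^m
\]
for some integers $k,m\ge1$ and $m_1,\dots,m_k\ge0$.
\end{theorem}

We prove the following stronger statement.

\begin{theorem}\label{B}
Let $J=J_f$. Suppose that $J$ is not smooth, that $g^{-1}(J)=J$, and that every critical point of $f$ in $J$ is eventually mapped to a repelling or parabolic cycle. Then
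\[
f^a\circ g^k=f^b
\]
for some integers $k\ge1$ and $b>a\ge0$.
\end{theorem}

Theorem \ref{A} follows at once. Its tangent cone hypothesis excludes $J_f=\PP$, and $J_g=J_f$ gives $g^{-1}(J_f)=J_f$. So if $J_f$ is not a circle or an arc, we can take $m_1=a$, $m_2=\dots=m_k=0$ and $m=b$. To make all the $m_i$ positive, apply Theorem \ref{B} to $f\circ g$ in place of $g$.

\paragraph{Previous results.}
Dinh, extending work of Baker and Eremenko \cite{BaE}, uses the tangent cone to find a periodic point of $f$, possibly parabolic, that is fixed by a word in $f$ and $g$. He then studies closed sets invariant under two germs with a common fixed point. This takes three separate asymptotic computations with parabolic germs. He concludes with Fatou's theorem \cite{Fatou} that a Julia set which is somewhere a smooth curve is a circle or an arc.

The other known approach rests on Levin's theorem \cite{Levin}: a non-smooth Julia set has no infinite normal family of local symmetries whose limits are all non-constant. Using it, Levin and Przytycki \cite{LP} obtained a functional equation for maps with the same non-smooth Julia set and no parabolic or rotation domains. They obtained the same equation for non-exceptional maps with the same measure of maximal entropy; see also \cite[Theorem 1.7]{Ye}. Dujardin, Favre and Gauthier \cite{DFG} and Ji and Xie \cite{JX} proved local versions.

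In particular, Ji and Xie show that a local biholomorphism between non-smooth Julia sets comes from a preperiodic algebraic correspondence whenever the non-conical points of one of the maps form a set of Hausdorff dimension zero. This covers the maps $f$ considered here, so the case $J_g=J_f$ of Theorem \ref{B} can be assembled from the literature. That route uses Levin's theorem, conformal repellers, Inou's extension of local conjugacies, and a theorem of Eremenko on transcendental semiconjugacies. For arbitrary pairs with the same non-smooth Julia set, the problem remains open \cite{Duj}.

\paragraph{What is new.}
The contribution of this note is the proof. We work at an arbitrary repelling periodic point of $g$, which removes all of Dinh's analysis of tangent cones and parabolic germs. The equation then comes directly from the discreteness of local symmetries, with no measures or correspondences. We prove this discreteness in full, using three short arguments which, to our knowledge, are new in this setting.
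\begin{itemize}
\item One affine symmetry of a Poincar\'e function shows that a linearized Julia set made of parallel lines is a single line (Lemma \ref{line}, Step 2).
\item Liouville's theorem then shows that the Julia set is a circle or an arc (Lemma \ref{line}, Step 3). This replaces the appeal to Fatou's theorem or to its extensions \cite{EvS,BeE}.
\item The Schwarz lemma reduces symmetries that fix a repelling point to symmetries that move one (Lemma \ref{discrete}, Step 2).
\end{itemize}

The remaining ideas are borrowed, although everything we use from them is proved here. The rescaling in Step 1 of Lemma \ref{discrete} is Levin's; see also \cite{JX}. The quotient of a Poincar\'e function by its reflection is used by Bergweiler and Eremenko \cite{BeE}, who estimate it by Nevanlinna theory. Lemma \ref{orbit} is standard, and a version of it occurs within Dinh's proof. In Section \ref{proof}, Case 1 shortens an argument of \cite[\S2]{DFG}, and Case 2 uses the idea of \cite{Levin,LP} of balancing iterates of one map against inverse branches of the other.

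\section{Textbook facts}

Besides classical function theory, including the theorems of Montel and Koebe, we use only the following facts; see \cite[\S\S4, 8, 10, 14, 16]{Milnor}.

\begin{itemize}
\item[(F1)] The set $J_f$ is non-empty and compact, has no isolated points, and satisfies $f^{-1}(J_f)=J_f$. It is either $\PP$ or nowhere dense. It is the closure of the set of repelling periodic points. If an open set $V$ meets $J_f$, then $J_f\subset f^n(V)$ for all large $n$.
\item[(F2)] A repelling periodic point $p$ of $f$, of period $l$ and multiplier $\lambda$, has a \emph{Poincar\'e function}. This is a holomorphic map $\psi:\C\to\PP$, injective near $0$, with $\psi(0)=p$ and $\psi(\lambda z)=f^l(\psi(z))$.
\item[(F3)] An orbit in the Fatou set either stays in a compact subset of the Fatou set or converges to a parabolic cycle. (This is Sullivan's theorem together with the classification of periodic components.)
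\item[(F4)] An orbit in $J_f$ that converges to a repelling or parabolic cycle lands on that cycle. (The parabolic case is the Leau--Fatou flower theorem.)
\end{itemize}

From now on $J=J_f$. When $\psi^{-1}$ denotes a map, it is the local inverse sending $p$ to $0$. We say that a holomorphic map $\sigma$ \emph{preserves} a set $X$ if, for all $z$ in its domain,
\[
\sigma(z)\in X\iff z\in X .
\]
This property passes to compositions, and to inverses of injective maps.

\section{Local symmetries are discrete}

In this section there is no hypothesis on the critical points of $f$.

\begin{lemma}\label{line}
Let $\psi$ be a Poincar\'e function of $f$, and let $I=\psi^{-1}(J)$. If $I+t=I$ for some $t\neq0$, then $J$ is smooth.
\end{lemma}

\begin{proof}
Assume $J\ne\PP$, and let $p,l,\lambda$ be as in (F2). The set $I$ is closed and nowhere dense, $0\in I$, and $\lambda I=I$. Moreover,
\begin{equation}\label{onto}
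J\subset\psi(W)\quad\text{for every open set $W$ that meets $I$ and satisfies $\lambda W=W$.}
\end{equation}
Indeed, $\psi(W)$ is open, meets $J$ and is invariant under $f^l$, so (F1) applies.

\medskip\noindent\emph{Step 1: $I$ is a union of parallel lines.}
The set $T=\{u\in\C: I+u=I\}$ is a closed subgroup of $\C$, with $\lambda T=T$ and $T\neq\C$. It contains the points $\lambda^{-n}t$, so it is not discrete, and therefore it contains a line through $0$. After rotating the variable of $\psi$, we have $\R\subset T$. Since also $\lambda\R\subset T$, the number $\lambda$ is real. If $T$ contained a non-real $u$, it would contain all the lines $\R+m\lambda^{-n}u$ with $m,n\in\Z$, whose union is dense. Hence $T=\R$.

Thus $I$ is a union of horizontal lines. As $I$ is nowhere dense, each connected subset of $I$ lies in one of these lines.

\medskip\noindent\emph{Step 2: $I=\R$.}
Suppose not. By \eqref{onto} with $W=\C\setminus\R$, there is a non-real $w$ with $\psi(w)=p$. On a small square centred at $w$, define $\tau=\psi^{-1}\circ\psi$. Then $\tau(w)=0$ and $\psi\circ\tau=\psi$, so $\tau$ is non-constant and preserves $I$. It therefore maps each horizontal segment of $I$ into a horizontal line, and the segment through $w$ into $\R$. In particular $\tau'$ is real on $I$.

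The points $\lambda^{-n}w$ belong to $I\setminus\R$ and tend to $0$. Since $\tau$ is open, it follows that other lines of $I$ accumulate on the line through $w$. On each vertical segment crossing the square, the real-analytic function $\Im\tau'$ thus has a non-isolated zero, and so vanishes identically. Hence $\tau'$ is a constant $\alpha\neq0$.

By the identity theorem, $\psi(\alpha(z-w))=\psi(z)$ on all of $\C$. So $I-w=\alpha^{-1}I$, and this set is invariant under multiplication by $\lambda$:
\[
I-w=\lambda(I-w)=I-\lambda w .
\]
Thus $(\lambda-1)w\in T=\R$, a contradiction.

\medskip\noindent\emph{Step 3: $J$ is a circle or an arc.}
By \eqref{onto} with $W=\C$, we have $J=\psi(\R)$. Choose $\delta>0$ such that $\psi$ is injective on $[0,\delta]$. After a M\"obius change of coordinate on $\PP$, we have $\psi(0)=0$ and $\psi(\delta)=\infty$. Now $0,\infty\in J$, so all zeros and poles of $\psi$ are real. Therefore
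\[
\psi(z)\big/\,\overline{\psi(\bar z)}=e^{h(z)}
\]
for an entire function $h$.

Let $\Gamma$ be the curve traced by a continuous branch of $\log\psi(x)$ for $0<x<\delta$. Its real part runs from $-\infty$ to $+\infty$. Its imaginary part has finite limits at both ends, because $\psi$ is meromorphic at $0$ and $\delta$. So $\Gamma$ lies in a horizontal strip, and it separates the half-plane above the strip from the half-plane below it.

On each of the half-planes $\Im z>0$ and $\Im z<0$, the function $\psi$ omits $J$. So it has a logarithm there, whose image is connected and misses all the curves $\Gamma+2\pi in$, $n\in\Z$. Hence $\arg\psi$ is bounded on each half-plane. On each of them,
\[
\Im h(z)=\arg\psi(z)+\arg\psi(\bar z)+\text{constant}.
\]
By continuity $\Im h$ is bounded on $\C$, and by Liouville's theorem $h$ is constant. Taking $z$ real, we see that $J=\psi(\R)$ lies in a circle through $0$ and $\infty$. Being compact, connected and infinite, $J$ is this circle or an arc of it.
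\end{proof}

\begin{lemma}[Levin's theorem]\label{discrete}
Suppose that $J$ is not smooth. Let $U$ be a connected open set meeting $J$, and let $\sigma_n:U\to\PP$ be holomorphic maps that preserve $J$ and converge locally uniformly to the identity. Then $\sigma_n=\id$ for all large $n$.
\end{lemma}

\begin{proof}
Let $p\in U$ be any repelling periodic point of $f$. Take $\psi,\lambda$ as in (F2), and put $I=\psi^{-1}(J)$. Fix a small disc $D$ centred at $0$. For large $n$, the maps $s_n=\psi^{-1}\circ\sigma_n\circ\psi$ are defined on $D$ and preserve $I$, and they converge uniformly to the identity. For any integers $k_n\geq0$, the maps
\[
r_n(z)=\lambda^{k_n}s_n(\lambda^{-k_n}z),\qquad z\in\lambda^{k_n}D,
\]
also preserve $I$. We make two different choices of $k_n$.

\medskip\noindent\emph{Step 1: $\sigma_n(p)=p$ for all large $n$.}
Otherwise, pass to a subsequence with $s_n(0)\neq0$, and choose $k_n$ so that $1\le|\lambda^{k_n}s_n(0)|<|\lambda|$. Then $k_n\to\infty$, and along a further subsequence $r_n(0)\to t\neq0$. Since $r_n'(z)=s_n'(\lambda^{-k_n}z)\to1$ locally uniformly on $\C$, we get $r_n(z)\to z+t$ locally uniformly.

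As $I$ is closed, $z\in I$ implies $z+t\in I$. Conversely, let $z+t\in I$. Hurwitz's theorem gives $z_n\to z$ with $r_n(z_n)=z+t$, so $z_n\in I$ and $z\in I$. Thus $I+t=I$, contradicting Lemma \ref{line}.

\medskip\noindent\emph{Step 2: $\sigma_n=\id$ for all large $n$.}
Otherwise, pass to a subsequence with $s_n\ne\id$ and, by Step~1, $s_n(0)=0$. By (F1) there is $w\in D\setminus\{0\}$ such that $\psi(w)$ is a repelling periodic point of $f$. The fixed points of $s_n$ do not accumulate at $0$, so we can choose $k_n\ge0$ such that $s_n$ moves $\lambda^{-k_n}w$. Then $r_n(w)\neq w$.

By the Schwarz lemma, $|s_n(z)-z|\le\varepsilon_n|z|$ on $D$ with $\varepsilon_n\to0$. The same inequality then holds for $r_n$. So the maps $\psi\circ r_n\circ\psi^{-1}$ on $\psi(D)$ preserve $J$, converge to the identity, and move $\psi(w)$ for all large $n$. This contradicts Step 1, applied to these maps at the point $\psi(w)$.
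\end{proof}

\section{Proof of Theorem \ref{B}}\label{proof}

Assume the hypotheses of Theorem \ref{B}. Let $P$ be the closure of the union of the forward orbits of the critical values of $f$. It contains the critical values of every iterate of $f$.

\begin{lemma}\label{orbit}
Every infinite orbit of $f$ in $J$ has an accumulation point outside $P$.
\end{lemma}

\begin{proof}
By (F3) and the hypothesis on critical points, the set $A=P\cap J$ is finite, $f(A)\subset A$, and every cycle in $A$ is repelling or parabolic. Suppose that the orbit of $x\in J$ accumulates only on $A$. Then there are $x_n\in A$ with $\operatorname{dist}(f^n(x),x_n)\to0$. Since $f$ is continuous and $A$ is finite, $x_{n+1}=f(x_n)$ for large $n$. So the orbit of $x$ converges to a cycle in $A$, and by (F4) it is finite.
\end{proof}

Choose a repelling periodic point $p$ of $g$. Replacing $g$ by an iterate, we may assume that $g(p)=p$. Since $g$ maps $\PP\setminus J$ into itself, Montel's theorem gives $J_g\subset J$, so $p\in J$. Let $\psi$ now be a Poincar\'e function of $g$ at $p$, so that $\psi(\lambda z)=g(\psi(z))$. The set $I=\psi^{-1}(J)$ satisfies $\lambda I=I$.

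It suffices to find integers $b>a\ge0$ and $k\in\Z$ such that
\begin{equation}\label{goal}
f^b(\psi(z))=f^a(\psi(\lambda^kz))
\end{equation}
on some non-empty open set, and hence on $\C$. Indeed, $k\le0$ would give $f^b\circ g^{|k|}=f^a$, which is impossible by degrees. So $k\ge1$, and \eqref{goal} says that $f^b=f^a\circ g^k$.

\medskip\noindent\textbf{Case 1: the $f$-orbit of $p$ is finite.}
Choose $a\ge0$ and $l\ge1$ such that $y=f^a(p)$ is fixed by $f^l$. As $y\in J$, it is not a critical point of $f^l$. Put $\Phi=f^a\circ\psi$. There is an invertible germ $\tau$ fixing $0$ such that
\[
\Phi\circ\tau=f^l\circ\Phi .
\]
To see this, take local coordinates at $0$ and $y$ in which $\Phi(\zeta)=\zeta^d$. Then $f^l(\zeta^d)=\zeta^du(\zeta)$ with $u(0)\ne0$, and we set $\tau(\zeta)=\zeta\,u(\zeta)^{1/d}$. The germ $\tau$ preserves $\Phi^{-1}(J)=I$.

Let $\kappa=\tau'(0)$. The group $\C^*/\lambda^{\Z}$ is compact, so there are integers $n_j\geq1$ and $k_j$ with $\kappa^{n_j}\lambda^{-k_j}\to1$. For each $j$, choose $N_j$ so large that
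\[
s_j(z)=\lambda^{N_j-k_j}\,\tau^{n_j}(\lambda^{-N_j}z)
\]
is defined on the unit disc, preserves $I$ there, and differs from its linear part $\kappa^{n_j}\lambda^{-k_j}z$ by at most $1/j$. Then $s_j\to\id$. Lemma \ref{discrete}, applied to $\psi\circ s_j\circ\psi^{-1}$ near $p$, gives $s_j=\id$ for some $j$. So $\tau^{n_j}(z)=\lambda^{k_j}z$ near $0$, and there
\[
f^{a+ln_j}(\psi(z))=\Phi(\tau^{n_j}(z))=f^a(\psi(\lambda^{k_j}z)).
\]
This is \eqref{goal}.

\medskip\noindent\textbf{Case 2: the $f$-orbit of $p$ is infinite.}
By Lemma \ref{orbit}, there are $n_1<n_2<\cdots$ such that $y_j=f^{n_j}(p)$ converges to a point $y\in J\setminus P$. We may assume $y\neq\infty$. Let $E$ be a union of three cycles of $f$ that do not contain $y$, and let $B$ be a disc centred at $y$ and disjoint from $P\cup E$.

For large $j$, the map $f^{n_j}$ has a univalent inverse branch $\gamma_j$ on $B$ with $\gamma_j(y_j)=p$. These branches omit $E$, so they are equicontinuous by Montel's theorem. After shrinking $B$ and discarding finitely many $j$, all the sets $\gamma_j(B)$ lie in the domain of $\psi^{-1}$. Put
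\[
\phi_j=\lambda^{k_j}\,(\psi^{-1}\circ\gamma_j):B\to\C,
\]
where $k_j\in\Z$ is chosen so that $1\le|\phi_j'(y_j)|<|\lambda|$. Each $\phi_j$ is univalent, $\phi_j(y_j)=0$, and $\phi_j^{-1}(I)=J\cap B$.

By Koebe's distortion theorem we may pass to a subsequence along which $\phi_j$ converges locally uniformly to a univalent map. For large $j$, the maps $\phi_j^{-1}\circ\phi_{j+1}$ are then defined on a fixed disc about $y$. They preserve $J$ and converge to the identity. By Lemma \ref{discrete}, $\phi_{j+1}=\phi_j$ for some $j$. Equating the inverses of these two maps gives
\[
f^{n_{j+1}}(\psi(\lambda^{-k_{j+1}}z))=f^{n_j}(\psi(\lambda^{-k_j}z))
\]
on a non-empty open set. Replacing $z$ by $\lambda^{k_{j+1}}z$, we obtain \eqref{goal} with $a=n_j$, $b=n_{j+1}$ and $k=k_{j+1}-k_j$. This proves Theorem \ref{B}, and with it Theorem \ref{A}. \qed

\end{document}
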